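\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[left=2cm,top=2cm,right=2cm,bottom=2cm]{geometry}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newenvironment{dem}{\noindent \textit{Proof:} }{\quad \hfill $\square$ \medskip}

\newcommand{\Sy}{{\mathfrak S}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\pp}{{\mathsf p}}
\newcommand{\hh}{{\mathsf h}}
\newcommand{\ee}{{\mathsf e}}
\newcommand{\sch}{{\mathsf s}}
\newcommand{\Par}{\operatorname{Par}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ind}{\operatorname{ind}}
\newcommand{\Res}{\operatorname{res}}
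\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\pd}{\operatorname{pd}}

\begin{document}
\large

\title{On the multiplicities of Specht filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Hemmer and Nakano, the multiplicities in a Specht filtration of a symmetric group module are independent of the filtration in characteristic $p\ge 5$. This fails for $p=2,3$, and we determine exactly how. For $p=3$ the module determines the ordinary character of the filtration on all permutations without a cycle of length $\pm3$ modulo $9$. For $p=2$ it determines only the Brauer character. In both cases every other ambiguity occurs. This describes the Grothendieck ring of Specht filtered modules in every characteristic. We also show that for $p=2$ every module acquires a Specht filtration after adding a free module, and we answer a question of Ryom-Hansen on the splitting of restricted Specht modules.
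\end{abstract}

\section{Introduction}

The subject of this paper is the modular representation theory of the symmetric group $\Sy_n$, and in particular those modules that are built from Specht modules.

\medskip
Let $\Bbbk$ be an algebraically closed field of characteristic $p>0$. The simple $\Bbbk\Sy_n$-modules are poorly understood, whereas the Specht modules $S(\lambda)$ have explicit bases and characters. One therefore often describes a module by giving a {\it Specht filtration} of it, that is a filtration whose factors are Specht modules. Permutation modules on Young subgroups, projective modules, and induced and restricted Specht modules all have such filtrations.

\medskip
A Specht filtration has an ordinary character, namely the sum of the characters $\chi^\lambda$ of its factors $S(\lambda)$. This is information from characteristic zero, and one would like to know how much of it belongs to the module itself.

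\medskip
We were led to this problem by the last section of Ryom-Hansen's paper \cite{RH}. There the denominators of Young's seminormal basis are used to decide when the top factor splits off from the Specht filtration of a restricted Specht module. The criterion is proved over a local ring, and it is left open whether it remains valid over the residue field. Here too the issue is how much of a Specht filtration survives reduction.

\medskip
For $p\ge5$ the problem was solved by Hemmer and Nakano \cite{HN}, building on work of Kleshchev and Nakano \cite{KN}. They proved that the module determines the whole character, that is all the multiplicities. Their theorem is the starting point of a theory of Specht filtrations, see \cite{H}, and it has been carried over to many other algebras, see for example \cite{R} and \cite{LNX}. The method depends on the Schur functor preserving extensions between Weyl modules, which is not the case for $p=2,3$. In these characteristics the theorem is in fact false. For $p=2$ we have $S(2)\cong S(1^2)$, and for $p=3$ the module $S(2,1)$ has a filtration with factors $S(3)$ and $S(1^3)$. As far as we know, the only general invariant that has been available for $p=2,3$ is the Brauer character.

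\medskip
We settle the two remaining characteristics. Define a set $J_p$ of positive integers by
\begin{equation}\label{Jp}
J_2:=\{j \mid j \mbox{ odd}\},\qquad
J_3:=\{j \mid j\not\equiv\pm3 \bmod 9\},\qquad
J_p:=\{1,2,3,\ldots\}\ \mbox{ for } p\ge5 .
\end{equation}
Our main result, Theorem \ref{main}, is the following.
\begin{quote}
{\it A virtual character of $\Sy_n$ is the difference of the characters of two Specht filtrations of one $\Bbbk\Sy_n$-module if and only if it vanishes on every permutation whose cycle lengths all lie in $J_p$.}
\end{quote}
Thus in characteristic $3$ a Specht filtered module remembers its character on cycles of length $9,18,27,\ldots$, which are invisible to the Brauer character. It forgets its character on cycles of length $3,6,12,15,\ldots$. In Theorem \ref{cycle} we give a formula for the value on a $9$-cycle, and on longer cycles of prime power length, in terms of the rank of one explicit operator on the module. For $p\ge5$ our arguments give a new proof of the invariance of the multiplicities.

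\medskip
We also consider the existence of Specht filtrations. In characteristic $2$ {\it every} module has a Specht filtration after a free module has been added to it, so that no criterion in terms of $\Ext$-groups of positive degree is possible. In characteristic $3$ the same is true precisely for $n\le8$.

\medskip
The idea of reading off multiplicities from homomorphism spaces is taken from \cite{HN} and \cite{H}. There the modules doing the reading include the Young modules. We use instead modules induced from a shifted cyclic subgroup, in the sense of Carlson \cite{Ca}, extended by the multiplicative group of a finite field. Our treatment of direct summands uses cofinality arguments of a kind familiar from $K$-theory, see \cite{T}.

\medskip
The paper is organized as follows. Section \ref{basic} contains notation and the results that we need from the literature. In section \ref{affine} we treat cycles of prime power length, and in section \ref{test} we pass from these to all cycle types with parts in $J_p$. Section \ref{free} is about adding a free module. In section \ref{relations} we construct modules with different filtrations and prove the main theorem. Finally, in section \ref{restricted} we show that the splitting criterion of \cite{RH} does hold over every field. That section is valid for arbitrary Hecke algebras of type $A$, whereas the rest of the paper concerns symmetric groups only.

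\section{Basic notations and results}\label{basic}

All modules are finite dimensional left modules. We write $\Par_n$ for the set of partitions of $n$ and $\lhd$ for the dominance order. For $\lambda\in\Par_n$ we let $S(\lambda)$ be the Specht module in Murphy's convention, as in \cite{M} and \cite{RH}. It is the dual of the module $S^\lambda$ of \cite{J}. By duality, Theorems \ref{invariants}, \ref{addfree} and \ref{main} hold in either convention.

\medskip
The permutation module on the cosets of the Young subgroup $\Sy_\mu$ is denoted $M(\mu)$. For a $\Bbbk\Sy_n$-module $M$ and a $\Bbbk\Sy_m$-module $M'$ we write $M\circ M'$ for the $\Bbbk\Sy_{n+m}$-module induced from their outer tensor product. We let $\Omega M$ be the kernel of a projective cover of $M$.

\medskip
Let $\Sym=\bigoplus_n\Sym_n$ be the ring of symmetric functions over $\Z$, with its usual inner product $\langle\cdot,\cdot\rangle$, see \cite{Mac}. The Schur, complete, elementary and power sum functions are denoted $\sch_\lambda,\hh_\lambda,\ee_\lambda,\pp_\lambda$. We identify $\sch_\lambda$ with $\chi^\lambda$. The value of $f\in\Sym_n$ on a permutation of cycle type $\rho$ is then $\langle f,\pp_\rho\rangle$. We set
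\[
f^{[d]}:=f(x_1^d,x_2^d,\ldots).
\]
The map $f\mapsto f^{[d]}$ is a ring homomorphism that takes $\pp_j$ to $\pp_{jd}$.

\medskip
Let $\FF_n$ be the category of $\Bbbk\Sy_n$-modules that admit a Specht filtration. The {\it character} of a filtration in which $S(\lambda)$ occurs $a_\lambda$ times is $\sum a_\lambda\sch_\lambda$. The object that we wish to determine is
\begin{equation}
R_n:=\{\, f-f' \mid f,f' \mbox{ are characters of Specht filtrations of one and the same module}\,\}.
\end{equation}
Taking direct sums one sees that $R_n$ is a subgroup of $\Sym_n$. Each $M\in\FF_n$ has a well-defined class $[M]\in\Sym_n/R_n$, which is additive on short exact sequences in $\FF_n$. Hence $\Sym_n/R_n$ is the Grothendieck group $K_0(\FF_n)$ of the exact category $\FF_n$. We set $R:=\bigoplus_n R_n$.

\medskip
We next recall the connection with the general linear group. Let $V=\Bbbk^N$, where $N$ is at least as large as all the degrees occurring in the argument at hand. Let $\PP_n$ be the category of polynomial representations of $GL(V)$ of degree $n$. Each $U\in\PP_n$ has a character $\ch U\in\Sym_n$, and the Weyl module $\Delta(\lambda)$ has character $\sch_\lambda$. We write $\Gamma^m$ and $\Lambda^m$ for the divided and exterior powers of $V$, and $\Gamma^\mu$, $\Lambda^\mu$ for their tensor products. The {\it Schur functor} $F$ takes $U\in\PP_n$ to its weight space of weight $(1^n)$, which is a $\Bbbk\Sy_n$-module.

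\medskip
We shall use the following known facts, all valid in every characteristic. For (A)--(C) see \cite{AB}, \cite{G} and \cite{D}, for (D) see \cite{JP}, and for (E) see \cite{M}.
\begin{enumerate}
\item[(A)] The category $\PP_n$ has finite global dimension. Its projective objects are the direct summands of direct sums of $\Gamma^\mu$'s, and they have Weyl filtrations. In particular, tensor products of projectives are projective.
\item[(B)] There is a surjection $\Gamma^\lambda\to\Delta(\lambda)$ whose kernel has a Weyl filtration. There is an injection $\Delta(\lambda)\to\Lambda^{\lambda'}$ whose cokernel is filtered by modules $\Delta(\nu)$ with $\nu\lhd\lambda$. Here $\lambda'$ is the conjugate partition.
\item[(C)] The functor $F$ is exact, and $F\Delta(\lambda)\cong S(\lambda)$, $F\Gamma^\mu\cong M(\mu)$ and $F(U\otimes U')\cong FU\circ FU'$, naturally in $U,U'$. Every $\Bbbk\Sy_n$-module is of the form $FU$, and for a projective module $U$ can be chosen projective.
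\item[(D)] The module $S(\lambda)\circ S(\mu)$ has a Specht filtration. The restriction of $S(\lambda)$ to a Young subgroup is filtered by outer tensor products of Specht modules.
\item[(E)] The regular module $\Bbbk\Sy_n$ has a Specht filtration with the trivial module $S(n)$ at the bottom and the sign module $S(1^n)$ at the top.
\end{enumerate}
By (A) and (C), if $P\in\PP_n$ is projective then $FP$ has a Specht filtration with character $\ch P$. In particular $M(\mu)$ has one with character $\hh_\mu$, and all projective $\Bbbk\Sy_n$-modules belong to $\FF_n$.

\medskip
The following bound is well known. Since its precise value matters to us, we include the proof.

\begin{lemma}\label{resolution}
For $\lambda\in\Par_n$, $n\ge1$, there is an exact sequence
\[
0\to Y_{n-1}\to\cdots\to Y_1\to Y_0\to S(\lambda)\to0
\]
in which each $Y_j$ is a direct summand of a direct sum of modules $M(\mu)$.
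\end{lemma}
\begin{dem}
By (A) and (C) it is enough to show that the projective dimension satisfies $\pd\Delta(\lambda)\le n-1$. Consider the exact Koszul complex
\[
0\to\Gamma^n\to\Gamma^{n-1}\otimes\Lambda^1\to\cdots\to\Gamma^1\otimes\Lambda^{n-1}\to\Lambda^n\to0 .
\]
It is a resolution of $\Lambda^n$ with $\Gamma^j\otimes\Lambda^{n-j}$ in position $j-1$. By induction on $n$ this term has projective dimension at most $n-j$, and so $\pd\Lambda^n\le n-1$. Taking tensor products of resolutions we get $\pd\Lambda^{\lambda'}\le n-1$. The claim now follows from the injection in (B), by induction on the dominance order.
\end{dem}

\section{Cycles of prime power length}\label{affine}

In this section $p$ is odd and $q=p^r$ satisfies $q>3$. We view $\F_q$ as a subfield of $\Bbbk$ and $\Sy_q$ as the group of permutations of $\F_q$. It contains the group $E$ of translations $g_a:x\mapsto x+a$, and the group $T$ of multiplications $t_c:x\mapsto cx$ with $c\ne0$. Define
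\begin{equation}
u:=\sum_{a\in\F_q^\times}a^{-1}g_a\ \in\ \Bbbk E .
\end{equation}
Since $\sum_a a^{-1}=0$, the element $u$ lies in the augmentation ideal $\mathfrak m$ of $\Bbbk E$, and so $u^p=0$. From $t_cg_at_c^{-1}=g_{ca}$ we get
\begin{equation}\label{weight}
t_c\,u\,t_c^{-1}=c\,u .
\end{equation}

\begin{lemma}\label{generic}
Let $E'$ be a subgroup of index $p$ in $E$. Then $1,u,\ldots,u^{p-1}$ is a basis of $\Bbbk E$ over $\Bbbk E'$. Consequently, if $\mu\in\Par_q$ and $\mu\ne(q)$, then $M(\mu)$ is a free module over $\Bbbk[u]\cong\Bbbk[x]/(x^p)$.
\end{lemma}
\begin{dem}
There is a $b\in\F_q^\times$ such that $E'=\{g_a\mid {\rm Tr}(ba)=0\}$, where ${\rm Tr}$ is the trace from $\F_q$ to $\F_p$. The linear map $\delta:\Bbbk E\to\Bbbk$ given by $g_a\mapsto{\rm Tr}(ba)$ vanishes on $\Bbbk E'$ and on $\mathfrak m^2$, whereas
\[
\delta(u)=\sum_{i=0}^{r-1}b^{p^i}\sum_{a\ne0}a^{p^i-1}=-b\ne0 .
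\]
Hence $u$ and the elements $g-1$, $g\in E'$, span the $r$-dimensional space $\mathfrak m/\mathfrak m^2$. They therefore generate $\Bbbk E$, and the first statement follows by counting dimensions.

It implies that every $\Bbbk E$-module induced from a proper subgroup is free over $\Bbbk[u]$. Since $E$ is transitive on $\F_q$, it fixes no coset of $\Sy_\mu$ when $\mu\ne(q)$. Thus $M(\mu)$ is a direct sum of such induced modules.
\end{dem}

Let $A\subseteq\Bbbk\Sy_q$ be the subalgebra generated by $u$ and $T$. It has basis $\{u^it\mid 0\le i<p,\ t\in T\}$, and by Lemma \ref{generic} the group algebra $\Bbbk\Sy_q$ is free over $A$ on either side. An $A$-module $M$ is the direct sum of its {\it weight spaces}
\[
M_j:=\{m\in M\mid t_cm=c^jm \mbox{ for all } c\},\qquad j\in\Z/(q-1),
\]
and $uM_j\subseteq M_{j+1}$ by \eqref{weight}. In other words, $A$-modules are the same as $\Z/(q-1)$-graded $\Bbbk[u]$-modules.

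\medskip
The indecomposable projective $A$-modules $P_a$, $a\in\Z/(q-1)$, are therefore uniserial, with weights $a,a+1,\ldots,a+p-1$ from top to bottom. They are also injective, and an $A$-module is projective if and only if it is free over $\Bbbk[u]$. The trivial $\Bbbk\Sy_q$-module restricts to the simple $A$-module $\Bbbk$ of weight $0$.

\medskip
The next Lemma is the key to the paper. It is here that the prime power $3$ behaves differently from all other odd prime powers.

\begin{lemma}\label{gap}
We have $\Ext^1_A(\Bbbk,S(\lambda))=0$ for all $\lambda\in\Par_q$.
\end{lemma}
\begin{dem}
The minimal projective resolution of the $A$-module $\Bbbk$ is
\[
\cdots\to P_{2p}\to P_{p+1}\to P_p\to P_1\to P_0\to\Bbbk\to0,
\]
with $P_{pj}$ in degree $2j$ and $P_{pj+1}$ in degree $2j+1$. The maps are given alternately by $u$ and $u^{p-1}$. The group $\Ext^i_A(\Bbbk,\Bbbk)$ is nonzero exactly when the term of degree $i$ is $P_0$.

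The inverse of $p$ modulo $q-1$ is $q/p$. Hence the least $j>0$ with $pj\equiv0$ is $q-1$, and the least $j\ge0$ with $pj+1\equiv0$ is $q-1-q/p$. It follows that the first positive degree in which $\Ext_A^i(\Bbbk,\Bbbk)\ne0$ is
\[
2\left(q-1-\frac qp\right)+1=q-1+\frac qp\,(p-2).
\]
Since $q>3$ we have $\frac qp(p-2)>1$, and so
\begin{equation}\label{vanishing}
\Ext^i_A(\Bbbk,\Bbbk)=0\quad\mbox{ for }1\le i\le q .
\end{equation}

By Lemma \ref{generic}, each $M(\mu)$ is either trivial or injective as an $A$-module. The modules $Y_j$ of Lemma \ref{resolution} therefore satisfy $\Ext_A^{1+j}(\Bbbk,Y_j)=0$ for $0\le j\le q-1$. The Lemma follows by dimension shifting.
\end{dem}

For an $A$-module $M$ we now define the integer
\begin{equation}\label{tau}
\tau(M):=\dim M-p\left(\rk(u:M_0\to M_1)+\sum_{j=1}^{q/p-1}\dim M_{pj}\right).
\end{equation}

\begin{lemma}\label{tauproj}
We have $\tau(\Bbbk)=1$, and $\tau(P)=0$ for every projective $A$-module $P$.
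\end{lemma}
\begin{dem}
The first statement is clear. For the second we may take $P=P_a$ with $1\le a\le q-1$, and we must show that the parenthesis in \eqref{tau} equals $1$.

The interval $[a,a+p-1]$ contains exactly one multiple $b$ of $p$, and $b\le q$. The integers of the interval that exceed $q-1$ are congruent modulo $q-1$ to integers in $[1,p-1]$, so they do not contribute to the sum in \eqref{tau}. This sum is therefore $1$ if $b<q$ and $0$ if $b=q$.

The rank in \eqref{tau} is the number of multiples of $q-1$ in $[a,a+p-2]$. As $a+p-2<2(q-1)$, the only possible one is $q-1$ itself. So the rank is $1$ if $b=q$ and $0$ if $b<q$.
\end{dem}

Our first Theorem recovers the value of the character of a filtration on a $q$-cycle.

\begin{Thm}\label{cycle}
Suppose that the $\Bbbk\Sy_q$-module $M$ has a Specht filtration with character $f$. Then $\langle f,\pp_q\rangle=\tau(M)$.
\end{Thm}
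\begin{dem}
We have $\rk(u:M_0\to M_1)=\dim M_0-\dim\Hom_A(\Bbbk,M)$. By Lemma \ref{gap}, $\tau$ is therefore additive on short exact sequences in $\FF_q$. Hence $\tau(M)=\langle f,g\rangle$, where $g:=\sum_\lambda\tau(S(\lambda))\,\sch_\lambda$.

Let us apply this to $M(\mu)$. By Lemmas \ref{generic} and \ref{tauproj} we get that $\langle\hh_\mu,g\rangle$ is $1$ for $\mu=(q)$ and $0$ otherwise. The same is true of $\langle\hh_\mu,\pp_q\rangle$, and so $g=\pp_q$.
\end{dem}

\noindent
{\bf Example}. Let $p=3$ and $q=9$. By the Murnaghan--Nakayama rule, the Theorem says that the multiplicities $a_\lambda$ in any Specht filtration of $M$ satisfy
\begin{equation}\label{nine}
\sum_{i=0}^{8}(-1)^i a_{(9-i,1^i)}=\dim M-3\big(\rk(u:M_0\to M_1)+\dim M_3+\dim M_6\big).
\end{equation}
For instance $S(8,1)$ is the quotient of $M(8,1)\cong\Bbbk E$ by its trivial submodule. Each of the eight weights occurs once, and $u$ does not kill the vector of weight $0$. The right hand side is $8-3(1+1+1)=-1$, as it should be.

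\section{General cycle types}\label{test}

We now allow $p$ to be any prime again. A $\Bbbk\Sy_n$-module $X$ is called a {\it test module} if $\Ext^1_{\Bbbk\Sy_n}(X,S(\lambda))=0$ for all $\lambda\in\Par_n$. We associate with it the symmetric function
\[
g_X:=\sum_{\lambda\in\Par_n}\dim\Hom_{\Bbbk\Sy_n}(X,S(\lambda))\ \sch_\lambda .
\]
If $M$ has a Specht filtration with character $f$, then $\dim\Hom(X,M)=\langle f,g_X\rangle$. This has two consequences. The first is that
\begin{equation}\label{orthogonal}
\langle R_n,g_X\rangle=0 .
\end{equation}
The second comes from taking $M=M(\mu)$. The number $\langle\hh_\mu,g_X\rangle$ is the coefficient of $x^\mu$ in $g_X$, and $M(\mu)$ is the $\mu$-weight space of $V^{\otimes n}$. Hence
\begin{equation}\label{gX}
g_X=\ch\Hom_{\Bbbk\Sy_n}(X,V^{\otimes n}).
\end{equation}
Let $\EE\subseteq\C\otimes\Sym$ be the $\C$-span of the $g_X$'s, for $X$ running over the test modules of all symmetric groups.

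\begin{lemma}\label{closure}
The space $\EE$ is closed under products, and under $g\mapsto g^{[d]}$ for every $d$ not divisible by $p$.
\end{lemma}
\begin{dem}
Let $X$ and $X'$ be test modules for $\Sy_n$ and $\Sy_m$. By the K\"unneth formula, $\Ext^1$ over $\Sy_n\times\Sy_m$ from $X\otimes X'$ to any outer tensor product of Specht modules is zero. By (D) and Shapiro's Lemma, $X\circ X'$ is then a test module. From \eqref{gX} we get $g_{X\circ X'}=g_Xg_{X'}$.

\medskip
For the second statement let $C=\langle c\rangle$ be cyclic of order $d$ and let $H:=\Sy_n\wr C\subseteq\Sy_{nd}$. The group $H$ acts on $X^{\otimes d}$, with $c$ permuting the factors cyclically. For a character $\omega:C\to\Bbbk^\times$ set
\[
X_\omega:=\Ind_H^{\Sy_{nd}}(X^{\otimes d}\otimes\omega).
\]
Since $p\nmid d$, restriction from $H$ to $\Sy_n^d$ is injective on $\Ext$-groups. So $X_\omega$ is a test module by the argument just given.

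Let $W:=\Hom_{\Bbbk\Sy_n}(X,V^{\otimes n})$. Then $\Hom(X_\omega,V^{\otimes nd})$ is the $\omega$-eigenspace of $C$ in $W^{\otimes d}$, where $c$ again permutes the factors cyclically. Let $\hat\omega$ be the Brauer character of $\omega$. By \eqref{gX}, the coefficient of $x^\mu$ in $\sum_\omega\hat\omega(c)\,g_{X_\omega}$ is the value at $c$ of the Brauer character of the $\mu$-weight space of $W^{\otimes d}$.

A basis of weight vectors of $W$ gives a basis of $W^{\otimes d}$ that is permuted by $c$. So this value is the number of fixed basis vectors $w\otimes\cdots\otimes w$ of weight $\mu$. We conclude that $\sum_\omega\hat\omega(c)\,g_{X_\omega}=g_X^{[d]}$.
\end{dem}

We can now prove one half of the main result. Recall the set $J_p$ from \eqref{Jp}.

\begin{Thm}\label{invariants}
Let $\rho\in\Par_n$ have all its parts in $J_p$. Then any two Specht filtrations of a $\Bbbk\Sy_n$-module have characters that agree on permutations of cycle type $\rho$.
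\end{Thm}
\begin{dem}
By \eqref{orthogonal} and Lemma \ref{closure} it is enough to show that $\pp_j\in\EE$ for all $j\in J_p$. The trivial module for $\Sy_1$ gives $\pp_1\in\EE$, and hence $\pp_d=\pp_1^{[d]}\in\EE$ whenever $p\nmid d$. This finishes the case $p=2$.

\medskip
For $p$ odd, the remaining elements of $J_p$ are the products $qd$, where $p\nmid d$ and $q>3$ is a power of $p$. As $\pp_{qd}=\pp_q^{[d]}$, we only need to show that $\pp_q\in\EE$.

Let $A$ be as in section \ref{affine} and set $X:=\Bbbk\Sy_q\otimes_A\Bbbk$. Since $\Bbbk\Sy_q$ is free over $A$, Lemma \ref{gap} says that $X$ is a test module. We can rewrite \eqref{tau} as
\begin{equation}\label{homX}
\dim\Hom_{\Bbbk\Sy_q}(X,M)=\frac{\tau(M)-\dim M}{p}+\sum_{j=0}^{q/p-1}\dim M_{pj}.
\end{equation}
Take $M=S(\lambda)$. Then $\tau(M)=\langle\sch_\lambda,\pp_q\rangle$ by Theorem \ref{cycle}. Since $p\nmid|T|$, the other terms on the right are linear combinations, with coefficients independent of $\lambda$, of the values of $\chi^\lambda$ on elements of $T$. All cycle lengths of such elements divide $q-1$. Hence $g_X-\frac1p\,\pp_q$ is a polynomial in the $\pp_d$'s with $p\nmid d$, and so $\pp_q\in\EE$.
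\end{dem}

\section{Adding a free module}\label{free}

In this section we determine when Specht filtrations exist for all modules, up to free summands.

\begin{Thm}\label{addfree}
The following conditions on $p$ and $n$ are equivalent.
\begin{enumerate}
\item[a)] For every $\Bbbk\Sy_n$-module $M$ there is a free module $P$ such that $M\oplus P$ has a Specht filtration.
\item[b)] The augmentation ideal of $\Bbbk\Sy_n$ is a direct summand of a module with a Specht filtration.
\item[c)] Either $p=2$, or $p=3$ and $n\le8$, or $n<p$.
\end{enumerate}
\end{Thm}
\begin{dem}
Clearly $a)$ implies $b)$. Suppose that $c)$ fails. Then $p$ is odd and there is a power $q$ of $p$ with $3<q\le n$. Let $A\subseteq\Bbbk\Sy_q\subseteq\Bbbk\Sy_n$ be as in section \ref{affine}. By (D) and Lemma \ref{gap} we have $\Ext^1_A(\Bbbk,M)=0$ for every direct summand $M$ of a module in $\FF_n$. But the augmentation $\Bbbk\Sy_n\to\Bbbk$ does not split over $A$, since $\Bbbk$ is not a projective $A$-module. So $b)$ fails.

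\medskip
It remains to show that $c)$ implies $a)$. For $n<p$ every module is a direct sum of Specht modules, so we may assume that we are in one of the first two cases.

Let $\FF^+$ be the class of modules $M$ such that $M\oplus P\in\FF_n$ for some projective $P$. Since all projective modules lie in $\FF_n$, we may take $P$ free, and membership in $\FF^+$ is unchanged by adding or removing projective summands. The class $\FF^+$ is closed under extensions. We first show that
\begin{equation}\label{OmegaM}
\Omega M(\lambda)\in\FF^+\quad\mbox{ for all }\lambda\in\Par_n .
\end{equation}

If $p=2$, the sign module is trivial. By (E), the kernel of $\Bbbk\Sy_\lambda\to\Bbbk$ is then filtered by outer tensor products of Specht modules. Inducing to $\Sy_n$ and using (D), we get \eqref{OmegaM}.

\medskip
If $p=3$ and $n\le8$, the Young subgroup $H=\Sy_3^{\lfloor n/3\rfloor}$ contains a Sylow $3$-subgroup of $\Sy_n$. Its simple modules are outer tensor products of trivial and sign modules, so by (D) every module induced from $H$ lies in $\FF_n$. The module $M:=M(\lambda)$ is a direct summand of $I:=\Ind_H^{\Sy_n}\Res_H M$, say $I=M\oplus M'$. Both $I$ and $\Omega I$ lie in $\FF^+$, because up to projective summands they are induced from $H$. If $P'$ is the projective cover of $M'$, there is an exact sequence
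\[
0\to\Omega M\oplus\Omega M'\to\Omega M\oplus M\oplus P'\to M\oplus M'\to0 ,
\]
and so $\Omega M\oplus M\in\FF^+$. On the other hand, (E) and (D) give an embedding $M\to\Bbbk\Sy_n$ with cokernel $Q\in\FF_n$. The exact sequence
\[
0\to\Omega M\oplus M\to\Omega M\oplus\Bbbk\Sy_n\to Q\to0
\]
now proves \eqref{OmegaM}.

\medskip
The rest of the argument is the same in the two cases. An exact sequence $0\to M'\to M\to M''\to0$ gives rise to exact sequences
\begin{equation}\label{rotate}
0\to\Omega M'\to\Omega M\oplus P_1\to\Omega M''\to0,\qquad
0\to\Omega M\to\Omega M''\oplus P_2\to M'\to0
\end{equation}
for certain projective modules $P_1,P_2$. By (B) and (C) there is a surjection $M(\lambda)\to S(\lambda)$ with kernel in $\FF_n$. The second sequence in \eqref{rotate}, together with \eqref{OmegaM}, then shows that $\Omega S(\lambda)\in\FF^+$. By the first sequence, $\FF^+$ is therefore closed under $\Omega$.

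Using the second sequence again, it follows by induction on $d$ that $\Omega^dM\in\FF^+$ whenever $M$ has a resolution of length at most $d$ by modules in $\FF_n$. By (A) and (C) every module has such a resolution when $d$ is the global dimension of $\PP_n$. Finally, $\Bbbk\Sy_n$ is self-injective, and so up to projective summands every module is of the form $\Omega^dM$.
\end{dem}

\noindent
{\bf Example}. For $p\ge5$ the category $\FF_n$ is closed under direct summands, see \cite{HN}. The Theorem shows that this is false for $p=3$. Indeed, $\Bbbk\Sy_6$ has a simple module of dimension $4$. It has no Specht filtration, since the Specht modules have dimensions $1,5,9,10,16$, but it acquires one when a suitable free module is added.

\section{The relations between Specht filtrations}\label{relations}

Our next aim is to show that Theorem \ref{invariants} accounts for all the invariants. For $p=2$ this will follow from Theorem \ref{addfree}. For $p=3$ and $n\ge9$ that Theorem is not available, and we obtain the relations from Frobenius twists instead.

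\medskip
Let $\overline\FF_n$ be the class of direct summands of modules in $\FF_n$. It is closed under extensions, as one sees by adding complements to the two ends of a short exact sequence. We call a bounded complex of $\Bbbk\Sy_n$-modules {\it strict} if it is exact and all its modules of cycles lie in $\overline\FF_n$.

\begin{lemma}\label{strict}
\begin{enumerate}
\item[a)] The cone of a chain map between strict complexes is strict.
\item[b)] Let $C$ be a bounded complex with terms in $\overline\FF_n$. If the identity map of $C$ factors up to homotopy through a strict complex, then $C$ is strict.
\item[c)] If $C$ is strict and has its terms in $\FF_n$, then $\sum_i(-1)^i[C_i]=0$ in $\Sym_n/R_n$.
\end{enumerate}
\end{lemma}
\begin{dem}
The cone is an extension of two strict complexes, and hence exact. A short exact sequence of exact complexes induces short exact sequences of cycles, and so $a)$ follows.

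A null-homotopic endomorphism of $C$ factors through the cone of ${\rm id}_C$. This cone is strict, because its modules of cycles are the terms of $C$. So in the situation of $b)$ the complex $C$ is a direct summand of a strict complex, and is therefore strict.

To show $c)$, let $C_{+},C_{-}$ be the sums of the terms of even and of odd degree, and let $Z_{+},Z_{-}$ be the corresponding sums of cycles. There are exact sequences $0\to Z_\pm\to C_\pm\to Z_\mp\to0$. Choose $Z'_\pm$ such that $Z_\pm\oplus Z'_\pm\in\FF_n$, and set $Z':=Z'_+\oplus Z'_-$. Then $C_+\oplus Z'$ and $C_-\oplus Z'$ both lie in $\FF_n$, and both have the class $z:=[Z_+\oplus Z'_+]+[Z_-\oplus Z'_-]$. Hence
\[
[C_+]+z=[C_+\oplus C_-\oplus Z']=[C_-]+z ,
\]
which proves $c)$.
\end{dem}

We say that $U\in\PP_n$ is {\it negligible} if $F$ takes a finite projective resolution of $U$, with $U$ itself deleted, to a strict complex. Lemma \ref{strict} gives the following three properties.
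\begin{itemize}
\item By $b)$, the choice of resolution does not matter, and direct summands of negligible modules are negligible.
\item By $a)$, the cokernel of an injection between negligible modules is negligible.
\item By $c)$, a negligible module $U$ satisfies $\ch U\in R_n$.
\end{itemize}

\begin{lemma}\label{twist}
Let $p=3$ and suppose that $3\nmid m$. Then $\ee_m^{[3]}\,\sch_\nu\in R$ for every partition $\nu$.
\end{lemma}
\begin{dem}
We write $U^{(1)}$ for the Frobenius twist of $U$, so that $\ch U^{(1)}=(\ch U)^{[3]}$. We claim that $V^{(1)}\otimes U$ is negligible for every homogeneous polynomial representation $U$.

Let $Q$ be a finite projective resolution of $V^{(1)}\in\PP_3$. The weight $(1,1,1)$ does not occur in $V^{(1)}$, and so $FQ$ is exact. Its modules of cycles lie in $\FF_3$, because both simple $\Bbbk\Sy_3$-modules are Specht modules.

If $U$ is projective, then $Q\otimes U$ is a projective resolution of $V^{(1)}\otimes U$, and $F(Q\otimes U)\cong FQ\circ FU$ is strict by (D). If $U$ is not projective, choose an exact sequence $0\to U'\to P\to U\to0$ with $P$ projective and tensor it with $V^{(1)}$. The claim then follows by induction on $\pd U$.

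\medskip
The composition $\Lambda^m\to V\otimes\Lambda^{m-1}\to\Lambda^m$ of comultiplication and multiplication is $m$ times the identity. As $3\nmid m$, the module $(\Lambda^m)^{(1)}\otimes\Delta(\nu)$ is therefore a direct summand of
\[
V^{(1)}\otimes\big((\Lambda^{m-1})^{(1)}\otimes\Delta(\nu)\big).
\]
Hence it is negligible, and its character is $\ee_m^{[3]}\,\sch_\nu$.
\end{dem}

Let $I_p$ be the ideal of $\Sym$ generated by those $\ee_m^{[p]}$, $m\ge1$, for which $pm\notin J_p$. Thus all $m$ occur for $p=2$, the $m$ prime to $3$ occur for $p=3$, and $I_p=0$ for $p\ge5$.

\begin{lemma}\label{ideal}
The ideal $I_p$ consists of those $f\in\Sym$ that satisfy $\langle f,\pp_\rho\rangle=0$ for every $\rho$ with all its parts in $J_p$.
\end{lemma}
\begin{dem}
We may assume that $p\le3$. Let $B:=\{m\ge1\mid pm\notin J_p\}$. Every partition of an element of $B$ has a part in $B$. Expanding the $\ee_m$'s in power sums, and conversely, we deduce that $\{\ee_m\mid m\in B\}$ and $\{\pp_m\mid m\in B\}$ generate the same ideal of $\Q\otimes\Sym$.

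It follows that $\Q\otimes I_p$ is spanned by the $\pp_\rho$'s having a part outside $J_p$. Since the $\pp_\rho$'s form an orthogonal basis, the Lemma holds over $\Q$. It remains to show that $\Sym/I_p$ is torsion free.

Consider the products $\prod_m\ee_m^{a_m}(\ee_m^{[p]})^{b_m}$ with $0\le a_m<p$ and $b_m\ge0$. Such a product has the same lexicographically leading term as $\prod_m\ee_m^{a_m+pb_m}$, and so these products form a $\Z$-basis of $\Sym$. The ideal $I_p$ is spanned by those of them that have $b_m>0$ for some $m\in B$. This proves the Lemma.
\end{dem}

We are now ready to prove our main Theorem.

\begin{Thm}\label{main}
For every prime $p$ we have $R=I_p$. In other words, a virtual character of $\Sy_n$ is the difference of the characters of two Specht filtrations of one $\Bbbk\Sy_n$-module if and only if it vanishes on every permutation whose cycle lengths all lie in $J_p$.
\end{Thm}
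\begin{dem}
Theorem \ref{invariants} and Lemma \ref{ideal} give $R\subseteq I_p$. This is all that is needed for $p\ge5$, and for $p=3$ the opposite inclusion is Lemma \ref{twist}.

Let $p=2$. By Theorem \ref{addfree} we can define, for an arbitrary $\Bbbk\Sy_n$-module $M$,
\[
\gamma(M):=[M\oplus P]-[P]\ \in\ \Sym_n/R_n,
\]
where $P$ is a free module with $M\oplus P\in\FF_n$. If $P'$ is another such module, then
\[
[M\oplus P]+[P']=[M\oplus P\oplus P']=[M\oplus P']+[P],
\]
so $\gamma$ is well defined. Adding free modules to the two ends of a short exact sequence, we see that $\gamma$ is additive. Hence $\gamma(M)$ depends only on the composition factors of $M$.

Suppose now that $f=\sum a_\lambda\sch_\lambda\in I_2$ has degree $n$. By Lemma \ref{ideal} it vanishes on all elements of odd order, and so $\sum a_\lambda S(\lambda)$ is zero in the Grothendieck group of all $\Bbbk\Sy_n$-modules. Applying $\gamma$ we get $f\in R_n$.
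\end{dem}

By (D), the product $\circ$ makes $\bigoplus_nK_0(\FF_n)$ into a ring. Since $M(\mu)\circ M(\nu)$ has a filtration with character $\hh_\mu\hh_\nu$, this ring is a quotient ring of $\Sym$. We therefore have the following Corollary.

\begin{Cor}
The Grothendieck ring of Specht filtered modules is
\[
\bigoplus_nK_0(\FF_n)\cong
\left\{\begin{array}{ll}
\Sym/(\ee_m^{[2]}\mid m\ge1) & \mbox{ if } p=2\\[.1cm]
\Sym/(\ee_m^{[3]}\mid 3\nmid m) & \mbox{ if } p=3\\[.1cm]
\Sym & \mbox{ if } p\ge5 .
\end{array}\right.
\]
The group $K_0(\FF_n)$ is free abelian, and its rank is the number of partitions of $n$ with parts in $J_p$.
\end{Cor}

\noindent
{\bf Example}. Let $p=3$ and let $n$ be divisible by $3$. Since $\pp_n=\sum_i(-1)^i\sch_{(n-i,1^i)}$, the hook modules $S(n-i,1^i)$ with $i$ even have altogether the same composition factors as those with $i$ odd. One may ask for a module with two Specht filtrations that differ by trading the even hooks for the odd ones. By the Theorem such a module exists for $n=3,6,12,15,21,24,\ldots$, and does not exist for $n=9,18,27,\ldots$.

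\medskip
\noindent
{\bf Remark}. Hemmer and Nakano proved their theorem for Hecke algebras of quantum characteristic $e\ge4$. The algebra $A$ of section \ref{affine} comes from a subgroup of $\Sy_q$ that has no evident counterpart in the Hecke algebra. We do not know the analogue of Theorem \ref{main} when $e=3$ and the field has positive characteristic different from $3$.

\section{Restricted Specht modules}\label{restricted}

We finally turn to the question from \cite{RH}. In this section $\Bbbk$ is an arbitrary field, $\xi\in\Bbbk^\times$, and $\HH_n$ is the Hecke algebra of $\Sy_n$ over $\Bbbk$ with parameter $\xi$. We keep the notation $S(\lambda)$ for its Specht modules.

\medskip
The {\it residue} of the node in row $a$ and column $b$ is the Gaussian integer $[b-a]_\xi\in\Bbbk$. Adjacent nodes have different residues. Let $L_1,\ldots,L_n$ be the Jucys--Murphy elements, normalized as in \cite{RH}. For a generic parameter, $L_j$ acts on the seminormal basis vector of a standard tableau by the Gaussian integer of the node containing $j$. It follows that $L_1+\cdots+L_n$ acts on $S(\lambda)$ by the sum $c_\lambda$ of the residues of $\lambda$.

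\medskip
The restriction $\Res S(\lambda)$ to $\HH_{n-1}$ has a Specht filtration with one factor for each removable node of $\lambda$. Theorem 5 of \cite{RH} says that over the localization of $\Z[q,q^{-1}]$ determined by $q\mapsto\xi$, the top factor splits off if and only if the residue of the top removable node differs from those of the other removable nodes. We show that the same holds over $\Bbbk$, and for every factor. For symmetric groups in odd characteristic this follows from the work of Ellers and Murray \cite{EM}. The argument below also covers $\xi=-1$, where Specht modules can be decomposable.

\medskip
We need one fact about the affine Hecke algebra of $GL_m$, taken to be the degenerate one if $\xi=1$, see section 3.2 of \cite{CR}. Let $X_1,\ldots,X_m$ be its polynomial generators, let $a$ be a scalar, nonzero if $\xi\neq1$, and set $x_j:=X_j-a$. Then the quotient by the symmetric polynomials in the $x_j$'s without constant term is a full matrix algebra. Its simple module is isomorphic, as a module over the polynomial ring, to the coinvariant algebra. Since the coinvariant algebra is free over $\Bbbk[x_m]/(x_m^m)$, all Jordan blocks of $X_m$ on any module for this quotient have size $m$.

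\begin{Thm}\label{splitting}
Let $\mu$ be obtained from $\lambda\in\Par_n$ by removing a node of residue $i$. Then $S(\mu)$ is isomorphic to a direct summand of $\Res S(\lambda)$ if and only if $\lambda$ has no other removable node of residue $i$.
\end{Thm}
\begin{dem}
Let $m$ be the number of removable nodes of $\lambda$ of residue $i$, and set $z:=L_1+\cdots+L_{n-1}$. On $S(\lambda)$ we have $z=c_\lambda-L_n$. So $L_n$ acts on each factor of the filtration of $\Res S(\lambda)$ by the residue of the removed node. If $m=1$, the generalized $i$-eigenspace of $L_n$ is therefore a direct summand isomorphic to $S(\mu)$.

\medskip
For the converse, let $W\subseteq S(\lambda)$ be the simultaneous generalized $i$-eigenspace of $L_{n-m+1},\ldots,L_n$. It is a module for the affine Hecke algebra of $GL_m$. Here $X_j$ acts as $1+(\xi-1)L_{n-m+j}$ if $\xi\ne1$, and as $L_{n-m+j}$ if $\xi=1$.

Consider the Specht module over $\Bbbk[[t]]$ with parameter $\xi+t$. The space $W$ lifts to a direct summand of it, stable under the $L_j$'s. Over the fraction field, this summand is spanned by the seminormal vectors of those tableaux whose last $m$ entries lie in nodes of residue $i$. No two of these nodes are adjacent, so they are all removable nodes of $\lambda$. Hence they form the same set for all these tableaux.

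Symmetric polynomials in $L_{n-m+1},\ldots,L_n$ therefore act by scalars on the lift, and hence on $W$. By the fact recalled above, all Jordan blocks of $L_n$ on $W$ have size $m$. The same then holds for $z$.

\medskip
For an $\HH_{n-1}$-module $Y$, let $Y'$ be the simultaneous generalized eigenspace on which $L_{n-m+1},\ldots,L_{n-1}$ have eigenvalue $i$ and $z$ has eigenvalue $c_\mu$. Then $(\Res S(\lambda))'=W$. Moreover $S(\mu)'\ne0$, since $\mu$ has $m-1$ removable nodes of residue $i$.

If $S(\mu)$ is a direct summand of $\Res S(\lambda)$, then $S(\mu)'$ is a nonzero direct summand of the $\Bbbk[z]$-module $W$. But $z$ acts on it by a scalar, and so $m=1$.
\end{dem}

\end{document}
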